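# Free fall of an impurity through a 1D Bose gas beyond the golden rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an impurity pulled by a constant force $F$ through a Lieb-Liniger gas of density $n$. The impurity has the same mass $m$ and contact coupling $c$ as the gas atoms. From the many-body Schrödinger equation we derive the decay law of the unscattered amplitude at high velocity. It holds for every finite repulsive coupling and every force, with an error bound independent of the particle number. The unscattered fraction of a fast impurity falls as the power $\alpha=mnc^2/\hbar^2F$ of its velocity, and $\alpha$ has no corrections in the coupling. For $\alpha<1/25$ we prove that the same power law governs a packet released from rest, and that the impurity has no terminal velocity.

## I. Introduction

Few statements about interacting quantum gases under a finite drive can be derived without approximation. Cold atoms offer a particularly simple test case: one atom falling through a one-dimensional (1D) Bose gas [1,2]. Its time-of-flight profile consists of a free-falling peak and a tail of scattered atoms.

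Castelnovo, Caux and Simon [3] modelled this experiment at arbitrary interaction strength within the gas. They made two assumptions: the impurity scatters according to Fermi's golden rule, and the gas relaxes to its ground state between collisions. Neither is controlled when the impurity couples to the gas as strongly as the gas atoms couple to each other, as it does in Ref. [1].

Other approaches need a small parameter or a numerical solution. Kinetic equations, which exhibit critical forces, have been derived for weak coupling to a Tonks-Girardeau gas [4,5]. At equal masses the golden rule gives the wrong final momenta even in that limit [5]. Hydrodynamic theories describe weak forces [6,7]. Unlimited acceleration at large force has been found in studies of the weakly interacting gas [8]. Rigorous work concerns undriven impurities [9] or mean-field limits [10]. To our knowledge, no decay law has been established at fixed force and intermediate coupling in the thermodynamic limit.

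Here we remove both assumptions of Ref. [3] for the free-falling peak, in the case of equal masses and couplings simulated there. We also obtain a lower bound on the motion of the center of mass. The value of the decay exponent can be anticipated from the rates of Refs. [3,4]. What is new is that it is exact.

## II. Method

We set $\hbar=m=1$ and fix a unit of length. The gas consists of $N=nL$ bosons on a ring, with

$$H_g=-\tfrac12\sum_j\partial_j^2+c\sum_{j<k}\delta(x_j-x_k),\qquad 0<\gamma=c/n<\infty .$$

Its ground state is $\Psi_0$, with energy $E_0$. Its momentum and density operators are $P$ and $\rho(x)$.

We represent the force $F>0$ by a vector potential, so that the total momentum is $u=Ft$. An impurity with initial velocity $u_0$ is thus released at $t_0=u_0/F$. In the frame of the impurity [11], the energy is $H_g+(u-P)^2/2+c\rho(0)$. Dropping a scalar term gives

$$i\partial_t\psi=(H-FtP)\psi,\qquad H=H_g-E_0+\tfrac12P^2+c\rho(0)\ge0. \tag{1}$$

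The unscattered amplitude is $A(t)=\langle\Psi_0,\psi(t)\rangle$. With probability $|A|^2$ the gas is unexcited and the impurity has exactly the free-fall velocity $u$. We write $\|X\|_k=\|(1+H)^{k/2}X\|$, so that $\|\Psi_0\|_1^2=1+cn$.

**Theorem.** *Fix $n,c,F,K>0$, and let $\alpha=nc^2/F$ and $\delta=1/50$. Suppose that $t_0\ge-K$ and $\|\psi(t_0)\|_1\le K$. Then, for $\max(1,t_0)\le t'\le t\le\sqrt L$,*

$$\left|t^{\alpha/2}e^{icnt}A(t)-t'^{\,\alpha/2}e^{icnt'}A(t')\right|\le C\int_{t'}^{2t}\sigma^{\alpha/2-\delta-1}d\sigma , \tag{2}$$

*where $C$ depends only on $n,c,F,K$.*

The upper limit on $t$ disappears in the thermodynamic limit.

Equation (1) is a multistate Landau-Zener problem. Exact survival formulas and no-return rules are known for levels of extremal slope [12]. They do not apply here, because $P$ takes both signs. We must therefore show that scattered waves do not feed back into $\Psi_0$.

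The proof has two ingredients. The first is an approximate solution of Eq. (1), used as a test state in the spirit of Cook's method [13]. It contains one fast gas atom, while the impurity and all other atoms evolve with their full interactions.

The second is an exact identity of positive-commutator type [13]. For a smooth, compactly supported window $k(t)$, let $\hat\psi_k(E)=\int e^{iEt}k(t)\psi(t)\,dt$. Equation (1) becomes

$$(H-E)\hat\psi_k+iFP\,\partial_E\hat\psi_k=-i\hat\psi_{k'} .$$

Take the real part of the inner product with $\partial_E\hat\psi_k=i\hat\psi_{tk}$. The term containing $P$ drops out:

$$\partial_E\langle\hat\psi_k,(H-E)\hat\psi_k\rangle=-\|\hat\psi_k\|^2-2\,{\rm Re}\langle\hat\psi_{tk},\hat\psi_{k'}\rangle . \tag{3}$$

Thus norms alone bound the excitation energy at each frequency, although the total energy may grow as $t^2$. Appendices A–C combine these ingredients to prove the theorem.

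## III. Experimental Parameters

For atoms falling with gravitational acceleration $g$,

$$\alpha=\frac{\gamma^2\hbar^2n^3}{m^2g}.$$

For $^{87}$Rb at $n=1.2\ \mu{\rm m}^{-1}$ this gives $\alpha\simeq0.094\,\gamma^2$. The fit $\gamma=2.6$ of Ref. [3] corresponds to $\alpha\simeq0.64$.

The theorem and Eq. (4) below hold for every $\alpha$. Our sharp results for release from rest require $\alpha<2\delta=1/25$. Under gravity at this density, that means $\gamma<0.65$. Larger $\gamma$ requires a stronger force or a lower density.

## IV. Free-Falling Peak

As in Ref. [3], we take the gas to start in its ground state, $\psi(t_0)=\Psi_0$.

*Fast injection.* Setting $t'=t_0\ge1$ in Eq. (2) gives

$$|A(t)|^2=\left(\frac{u_0}{u}\right)^{\alpha}+O(u_0^{-\delta}), \tag{4}$$

uniformly in $N$ and in $t_0\le t\le\sqrt L$, for every $\gamma$ and $F$. The impurity passes of order $u_0^2$ atoms while its velocity doubles, so Eq. (4) describes an attenuation of order one over a macroscopic distance.

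The Bogoliubov-limit rate of Ref. [3] is $nc^2/u$, which integrates to the leading term of Eq. (4). That term is therefore valid at any finite coupling.

*Release from rest.* For bounded $u_0$, Eq. (2) gives $|A|^2\le Ct^{-\min(\alpha,2\delta)}$, with a logarithmic factor when $\alpha=2\delta$. The peak therefore decays at every force.

If $\alpha<2\delta$, the integral in Eq. (2) converges at infinity. Let $\mathcal A_L(t_0)$ be the value of $t^{\alpha/2}e^{icnt}A(t)$ at $t=\sqrt L$. Then

$$A(t)=t^{-\alpha/2}e^{-icnt}\left[\mathcal A_L(t_0)+O(t^{\alpha/2-\delta})\right]. \tag{5}$$

Consider any wave packet whose velocity density $W(u_0)$ has bounded support. The sinc-shaped packet of Ref. [3], centered at zero velocity, is an example. Different $u_0$ belong to orthogonal momentum sectors. The unscattered fraction after an elapsed time $1\ll t\le\sqrt L/2$ is therefore

$$Z(t)=t^{-\alpha}\left[C_L+O(t^{\alpha/2-\delta})\right], \tag{6}$$

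where $C_L$ is the packet average of $|\mathcal A_L|^2$. Appendix D proves that

$$0<\liminf_{L\to\infty}C_L\le\limsup_{L\to\infty}C_L<\infty. \tag{7}$$

The slow, strongly coupled stage of the motion affects the prefactor but cannot change the exponent.

## V. Center of Mass

Let $e(t)=\langle H_g-E_0+(u-P)^2/2+c\rho(0)\rangle$. Then $\dot e=F\langle u-P\rangle$, so the mean displacement of the impurity satisfies $F\Delta X=e(t)-e(t_0)$.

Initially $e=u_0^2/2+cn$. Since $P\Psi_0=0$, at all times $e\ge u^2|A|^2/2$. For $\alpha<1/25$, averaging over the packet gives

$$\Delta X(t)\ge\tfrac12FC_L\,t^{2-\alpha}\,[1-o(1)], \tag{8}$$

where $o(1)\to0$ as $t\to\infty$, uniformly in $L$.

By Eq. (7), $\Delta X/t$ diverges in the thermodynamic limit. At any finite $\gamma$, an impurity driven by a force $F>25\,nc^2$ has no terminal velocity.

## VI. Conclusions

We have derived the decay of the free-falling peak without expanding in the coupling and without assuming that the gas relaxes. The result is uniform in the particle number and implies runaway at strong force.

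Our treatment requires a uniform gas with equal masses and couplings. It does not give the shape of the scattered tail. The value $\delta=1/50$ is not optimized, and we have not estimated $C$.

We expect Eq. (6) to hold for all $\alpha$, which would extend the runaway result to $F>nc^2$. We have not proved this. In particular, Eq. (6) is not established at the parameters of Ref. [1].

## Appendix A: Local estimates

In the appendices, $\lesssim$ hides constants that depend only on $n,c,F,K$. The operator $a(x)$ annihilates an atom at $x$.

We also use $H$ on $N-1$ atoms, keeping the same constant $E_0$. It is then the $N$-atom Lieb-Liniger Hamiltonian at zero momentum, seen from one of the atoms, minus its ground-state energy. Hence

$$H\ge0,\qquad H\Xi_0=0,\qquad \Xi_0=a(0)\Psi_0 .$$

**Local energy.** For an interval $I$, let $N_I$ count its atoms, let $V_I$ be their interaction energy, and put $\nabla_IX=(1_I(x_j)\partial_jX)_j$. A *cell* is an interval of unit length. Let $\mathcal E(X)=\langle X,(H_g-\inf H_g)X\rangle$. Then

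$$\|\nabla_IX\|^2\lesssim|I|\,\|X\|^2+\mathcal E(X)\quad(|I|\ge1),\qquad \|N_IX\|^2\lesssim\|X\|^2+\mathcal E(X)\quad(|I|=1). \tag{A1}$$

To prove this, note that adding an atom with a constant wave function raises the ground-state energy by at most $cn$. No symmetrization is needed, since the bosonic ground state is the absolute one.

Apply IMS localization [14] to each atom, with an inner cutoff equal to one on $I$ and supported in its unit neighborhood $I^+$. Drop the repulsion between inner and outer atoms, and bound the outer energy by its ground-state value. This gives

$$\tfrac12\|\nabla_IX\|^2+\langle V_I\rangle\le\mathcal E(X)+C\langle N_{I^+}\rangle .$$

If a cell holds $k\ge4$ atoms, divide it into $\lfloor k/2\rfloor$ Neumann boxes. At least $k/4$ disjoint pairs share a box, and each pair has energy $\gtrsim k$. The energy of the cell thus controls $N_I^2$ up to a constant, as in local exclusion arguments [14].

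Choosing the cell with the largest $\langle N_I^2\rangle$ and absorbing the linear term proves the second bound in (A1). The same absorption, summed over cells, proves the first.

**Traces.** In one variable, $\sup_I|f|^2\le\int_I(|f|^2+2|ff'|)$ on a cell. With (A1), this gives $\|a(x)X\|^2\lesssim\|X\|^2+\mathcal E(X)$. Consequently $\|X\|_1^2$ is equivalent to the translation-invariant form $\|X\|^2+\mathcal E(X)+\|PX\|^2$.

Put $\|X\|_*=(\|X\|\,\|X\|_1)^{1/2}$. The same inequalities give, for $x$ in a cell $I$,

$$\|(1+N_I)^{-1}a(x)X\|^2+\int_I\left(\|a(y)X\|^2+\|(1+N_I)^{-1}a(y)^2X\|^2\right)dy\lesssim\|X\|_*^2 . \tag{A2}$$

The weights absorb the sums over atoms and pairs in $I$.

**Moments.** Consider products of at most $j$ factors, all of them cell numbers $N_I$, except that the first to act may be $P$ or a cell gradient. Let $[X]_j$ be the supremum of the norms of such products applied to $X$. Then

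$$[X]_1\lesssim\|X\|_1,\qquad[X]_2\lesssim\|X\|_2,\qquad[X]_3\lesssim\|X\|_2+\sup_I\|N_IHX\| . \tag{A3}$$

The first bound is (A1). For a real multiplier $G$,

$$\langle GX,HGX\rangle={\rm Re}\langle G^2X,HX\rangle+\tfrac12\Big\langle X,\Big[\sum_j(\partial_jG)^2+\Big(\sum_j\partial_jG\Big)^2\Big]X\Big\rangle. \tag{A4}$$

Take $G=\mathcal N^k$, with $\mathcal N$ a smoothed cell number. Since $\|\mathcal N^{k+1}X\|\lesssim\|\mathcal N^kX\|_1$, we get

$$\|\mathcal N^kX\|_1\lesssim\|\mathcal N^{k-1}HX\|+\|N_{I^+}^kX\| .$$

The cases $k=1,2$ prove the rest of (A3). The same argument with $H_g-E_0$ gives $[\Psi_0]_3\lesssim1$.

**Density fluctuations.** We need the familiar bound $\mathcal S(q)\lesssim|q|$ on the static structure factor for $|q|\le\pi n$, uniformly in $N$. All eigenstates solve [15]

$$L\lambda_j+\sum_k2\arctan\frac{\lambda_j-\lambda_k}{c}=2\pi I_j,\qquad I_{j+1}-I_j\ge1 .$$

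Treat the $I_j$ as real variables. The Jacobian $\mathcal G$ is $L$ plus a graph Laplacian with weights $2c/[c^2+(\lambda_j-\lambda_k)^2]$. The internal energy $\frac12\sum_j(\lambda_j-\bar\lambda)^2$, where $\bar\lambda$ is the mean rapidity, has gradient $2\pi\xi$. Here $\mathcal G\xi=\lambda-\bar\lambda$ and $\sum_j\xi_j=0$.

The weights decrease with distance. The matrix induced by $\mathcal G$ on consecutive differences therefore has nonpositive off-diagonal entries, and diagonal entries at most $L+2N/c$. Its inverse, the time integral of a positive semigroup, has nonnegative entries. Since $\lambda_{j+1}-\lambda_j\ge2\pi/(L+2N/c)$, we obtain $\xi_{j+1}-\xi_j\gtrsim L^{-2}$.

Opening the $j$th gap in the $I_j$ by one unit thus costs internal energy $\gtrsim\min(j,N-j)/L$. Modulo $2\pi n$, it changes the momentum by $\pm2\pi\min(j,N-j)/L$. Every state of momentum $|q|\le\pi n$ therefore has excitation energy $\gtrsim|q|$, and the f-sum rule gives the claim.

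Let $h$ be a smooth bump of unit integral and width $\ell\ge1$. Then

$$\Big\|\Big(\sum_jh(x_j)-n\Big)\Psi_0\Big\|\lesssim\ell^{-1},\qquad\Big|\Big\langle\sum_jh(x_j)\partial_j\Psi_0,X\Big\rangle\Big|\lesssim\ell^{-1/2}\|X\|_1. \tag{A5}$$

For the first bound, split $h$ smoothly in Fourier space. Use $\mathcal S(q)\lesssim|q|$ for the long waves, and (A1) cell by cell for the remainder.

For the second, write $X=f\Psi_0$. The inner product equals $-\frac12\int\Psi_0^2\sum_j[h(x_j)\partial_jf+h'(x_j)f]$. Apply Cauchy-Schwarz, using $\mathcal E(X)=\frac12\int\Psi_0^2|\nabla f|^2$ and the same fluctuation estimate for $h'$.

## Appendix B: Frequency estimates

Fix a large $T\ge t_1=\max(1,t_0)$ with $T\le\sqrt L$, and set

$$\tau=T^{1/22},\qquad R=T\tau .$$

Project $\psi(t_0)$ onto $H\le\tau$. By unitarity this changes $A(t)$ by $O(\tau^{-1/2})$ at all times. We may thus assume $\|H\psi(t_0)\|\lesssim\sqrt\tau$.

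For a normalized state $|\dot e|\le F\sqrt{2e}$, and the vector $\dot\psi$ solves Eq. (1) with source $-FP\psi$. Therefore

$$\|\psi(t)\|_1\lesssim t\quad(t\ge t_1-\tfrac12),\qquad\|\dot\psi(t)\|\lesssim t_1\sqrt\tau\quad(|t-t_1|\le2). \tag{B1}$$

**Oscillating sources.** Let $r_m(t)=e^{-iFmt}\tilde r_m(t)$ be supported in $[T,2T]$, for integers $0\le m\lesssim Q$. Take $1\le\Omega\le Q$ and $\mu\ge1$. Suppose that $\tilde r_m$ and $\Omega^{-1}\partial_t\tilde r_m$ have root-mean-square size at most $B$, in the norm dual to $(\mu\|X\|^2+\mu^{-1}\|X\|_1^2)^{1/2}$. Then

$$\Big|\sum_m\int\langle r_m,\psi\rangle dt\Big|\lesssim BT\sqrt{Q\Omega}\,(\mu+Q/\mu)^{1/2}. \tag{B2}$$

Indeed, choose $k=1$ on $[T,2T]$, smooth on the scale $T$. Integrating Eq. (3) from $E$ to infinity and using Plancherel's theorem gives

$$\|\hat\psi_k(E)\|_1^2\lesssim(1+E_+)\|\hat\psi_k(E)\|^2+T,\qquad\int\|\hat\psi_k\|^2dE\lesssim T,$$

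where $E_+=\max(E,0)$. Now apply Cauchy-Schwarz in $E$ and $m$, with weights $[1+(E-Fm)^2/\Omega^2]^{-1}$ on $\hat\psi_k$. Their sum is $\lesssim\Omega/(1+E^2/Q^2)$, and (B2) follows.

**High positive frequencies.** Let $\nu=3/2+10^{-3}$. There is a function $\tilde\psi$, equal to $\psi$ on $[T,2T]$, whose Fourier transform $Y$ obeys

$$\int\left(R\|Y\|^2+\|Y\|_1^2\right)dE\lesssim T^3,\qquad\int_{E\ge F^2R/2}\left(R\|Y\|^2+\|Y\|_1^2\right)dE\lesssim T^{2\nu-1}. \tag{B3}$$

To see this, let $\theta$ rise from zero to one on $[t_1-\frac12,t_1]$, and take $k=\theta t^{-\nu}$. Multiply Eq. (3) by $f(E)=E_+^2/(1+E_+^2/M^2)$ and integrate. Compactly supported approximations of $k$ and Fatou's lemma justify this step.

We have $Ef'\le2f$ and $k'=-\nu k/t+\theta't^{-\nu}$, as well as

$${\rm Re}\langle\hat\psi_{tk},\hat\psi_{k/t}\rangle=\|\hat\psi_k\|^2-\tfrac12\partial_E^2\|\hat\psi_{k/t}\|^2 .$$

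These give

$$\int f'\langle\hat\psi_k,H\hat\psi_k\rangle+(2\nu-3)\int f\|\hat\psi_k\|^2\le\nu\int f''\|\hat\psi_{k/t}\|^2+2\Big|\int f\langle\hat\psi_{tk},\hat\psi_{\theta't^{-\nu}}\rangle\Big| .$$

The first term on the right is $O(1)$. In the second, split $tk$ into pieces supported in $t\le t_1+2$ and $t\ge t_1+1$. The near piece contributes $\lesssim t_1^{3-2\nu}\tau\le\tau$, by $f\le E^2$ and (B1). The far piece contributes $O(1)$, because $f''$ has uniformly bounded variation and the time kernel of $f$ therefore decays as $|t|^{-3}$.

Letting $M\to\infty$, we find

$$\int\left(E_+\langle\hat\psi_k,H\hat\psi_k\rangle+E_+^2\|\hat\psi_k\|^2\right)dE\lesssim\tau .$$

Define $\tilde\psi$ by multiplying $k\psi$ by $t^\nu$ and by a smooth cutoff to $[T/2,3T]$. This convolves $\hat\psi_k$ with a rapidly decaying kernel of width $1/T$ and $L^1$ norm $O(T^\nu)$. Together with (B1), it proves (B3).

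## Appendix C: Proof of the theorem

### The test state

Use coordinates in $(-L/2,L/2)$, and put

$$\beta=c/u,\qquad w=1-e^{-i\beta},\qquad d=10FR .$$

Let $\eta(x)$ rise smoothly from zero to one on $[-d,-d/2]$, equal one on $[-d/2,0)$, and vanish elsewhere. By $\eta'$ we mean its derivative away from $x=0$. Define

$$\mathcal M=\sum_j\eta(x_j)-n\int\eta,\qquad J=e^{-i\beta\mathcal M}.$$

This is the phase that the impurity imprints on the atoms it passes. The fluctuations of $\mathcal M$ are small:

$$\|\mathcal M\Psi_0\|+\|\mathcal M\Xi_0\|+\|\mathcal MP\Xi_0\|\lesssim\sqrt{\ln T}. \tag{C1}$$

To check this, smooth the jump of $\eta$ over one cell, at a cost $O(1)$ by (A3). The first bound follows as in (A5), since $|\hat\eta(q)|\lesssim\min(d,1/|q|)$. The second follows by applying the trace bound to $\mathcal M\Psi_0$, whose excitation energy is $O(1)$. The third follows from (A4) and $H\Xi_0=0$.

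Next we add a fast atom approaching the impurity from $y<0$. Define $s(y,t)\le0$, the momentum $p$ and the action $S$ by

$$y=us-\tfrac32Fs^2,\qquad\kappa=Fs,\qquad p=u-\kappa,\qquad S=p^2s .$$

The time left before the collision is $|s|$. Direct differentiation gives

$$S_y=p,\qquad S_t=\kappa p=Fy+\tfrac12\kappa^2,\qquad s_t+(2p-u)s_y=1. \tag{C2}$$

The impurity and the other $N-1$ atoms, at positions $z_k$, evolve according to

$$i\Xi'(s)=(H-cn-\tilde\kappa P)\,\Xi(s),\qquad\Xi(0)=\Xi_0. \tag{C3}$$

Here $\tilde\kappa$ is $\kappa$ cut off smoothly, so that it vanishes for $|s|\le1/T$ and equals $\kappa$ for $|s|\ge2/T$. This makes $\Xi$ smooth in $s$.

Differentiate (C3) up to three times. Use unitarity, $\|PX\|^2\lesssim\|X\|\,\|X\|_2$, $\int|\tilde\kappa''|\lesssim1$ and $\int|\tilde\kappa'''|\lesssim T$. With (A3), this yields for $|s|\le2\tau$

$$[\Xi]_j\lesssim\tau^j\ (j\le3),\qquad[\Xi']_j\lesssim\tau^{2+j}\ (j\le2),\qquad\|\Xi''\|\lesssim\tau^4,\qquad\|\Xi''\|_2+\|\Xi'''\|\lesssim T\tau. \tag{C4}$$

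Let $\zeta(z)$ be a smooth step, equal to one for $z\le-1/\tau$ and zero for $z\ge-1/(2\tau)$. The scattering phases of the fast atom are supplied by

$$J_y=\exp\Big[-i\beta\Big(\sum_{z_k<y}\eta(z_k)-\sum_{z_k>y}\zeta(z_k)-n\int\eta\Big)\Big],\qquad J_0=J .$$

Finally, let $\chi$ be smooth, equal to one on $[-1,0]$ and zero below $-2$. The test state is

$$\phi=J\Psi_0+\int_{y<0}a^\dagger(y)e^{iS}\Phi(y)\,dy,\qquad\Phi(y)=w\,\chi(s/\tau)\,J_y\,\Xi(s). \tag{C5}$$

It is continuous across $x_j=0$ because $e^{-i\beta}+w=1$, and across $x_j=x_k$ by symmetry. Vectors in the domain of $H$ have two square-integrable derivatives in each ordered sector, so Green's formula applies.

Define the residual

$$r=(H-uP-i\partial_t-cn-i\alpha/2t)\,\phi ,$$

which consists of bulk and contact terms. Then

$$\partial_t\left[t^{\alpha/2}e^{icnt}\langle\phi,\psi\rangle\right]=-it^{\alpha/2}e^{icnt}\langle r,\psi\rangle. \tag{C6}$$

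### Reduction to the residual

Consider $\Phi=b(y)J_y\Xi$, supported in $-d/2\le y\le0$ and $|s|\le2\tau$, with $|b|+T|b_y|\lesssim b_0$. Integration by parts in $y$ gives

$$\int\langle e^{iS}\Phi,a(y)X\rangle dy=\int\langle ip^{-1}e^{iS}\Phi,\partial_ya(y)X\rangle dy+O(b_0T^{-1}\tau^3\|X\|_*). \tag{C7}$$

Indeed, derivatives of $\Phi/p$ and jumps of $J_y$ contribute $O(b_0T^{-2}\tau^2\|X\|_*)$ in each of $O(R)$ cells, by (A2) and (C4). The endpoint $y=0$ contributes $O(b_0T^{-1}\|X\|_*)$.

Take $b_0=1/T$. With (A1), (B1) and (C1), this shows that

$$\langle\phi,\psi\rangle=A+O(\sqrt{\tau/T}).$$

Moreover $|\dot A|=c\,|\langle\Xi_0,a(0)\psi\rangle|\lesssim\sqrt T$, by (A2).

For $T\le t_a\le t_b\le2T$, let $\omega$ be a cutoff to $[t_a,t_b]$ with edges of duration $1/T$. Shorter intervals are covered by the bound on $\dot A$. Put

$$\varpi=\omega\,(t/T)^{\alpha/2}e^{icnt},\qquad\mathcal I=\int\varpi\,\langle r,\psi\rangle\,dt .$$

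Equation (C6) gives

$$\Big|\big[(t/T)^{\alpha/2}e^{icnt}A(t)\big]_{t_a}^{t_b}\Big|\lesssim|\mathcal I|+\sqrt{\tau/T}. \tag{C8}$$

Both $\varpi$ and $\dot\varpi$ have root-mean-square size $O(1)$. We call a term of $r$ *slow of size $B$* if it and its time derivative are $O(B)$ in $\|\cdot\|_{-1}$. By (B2) with $Q=\Omega=\mu=1$, such a term contributes $O(BT)$ to $\mathcal I$.

We now estimate the four parts of $r$.

### 1. Bulk terms from $J\Psi_0$

Up to a vector of norm $O(T^{-2}\sqrt{\ln T})$, these are

$$cJ\Big(\sum_j\eta'(x_j)-n\Big)\Psi_0+i\beta J\sum_j\eta'(x_j)\partial_j\Psi_0-\frac{i\alpha}{2t}\Psi_0 .$$

The first contributes $O(T/d)=O(1/\tau)$, by (A5). The second is slow of size $T^{-1}d^{-1/2}$, by the proof of (A5), which applies because $\eta'$ vanishes near the jump of $J$. We combine the third with the next part.

### 2. Contact with the impurity

The coefficient of $\delta(x_j)$ is $c\phi-\frac12[(\partial_j+\sum_k\partial_k)\phi]_{0^-}^{0^+}$. Terms in which another atom is fast satisfy this contact condition exactly. Using $P\Psi_0=0$, the remaining terms give

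$$a^\dagger(0)J\left[c+iw(u+P+cn/u)\right]\Xi_0 .$$

Expand $iw=-\beta+i\beta^2/2+O(\beta^3)$, and replace $J$ by one using (C1). The error is slow of size $T^{-2}\sqrt{\ln T}$.

Since $\alpha/t=nc^2/u$, adding the term left from part 1 gives $v/u$, where

$$v=\tfrac i2c^2\,[\rho(0)-n]\Psi_0-c\,a^\dagger(0)P\Xi_0 .$$

The cancellation of the mean density in $v$ is what fixes $\alpha$.

The contribution to $\mathcal I$ is $\langle v,X\rangle$, with $X=\int(\varpi/u)\psi\,dt$. Equation (B2) gives $\|X\|_1\lesssim1$. Equation (1) gives

$$PX=H\int\frac{\varpi}{u^2}\psi\,dt+i\int\partial_t\Big(\frac{\varpi}{u^2}\Big)\psi\,dt,\qquad\text{so that}\quad\|PX\|_{-1}\lesssim\frac1T .$$

Let $\bar X=\hat h(P)X$ be the average of $X$ over translations, with an even bump $h$ of width $\ell$. Averaging $v$ produces the two vectors in (A5), so $|\langle v,\bar X\rangle|\lesssim\ell^{-1/2}$. Also

$$\|X-\bar X\|^2=\langle P^{-1}(1-\hat h(P))^2X,PX\rangle\lesssim\ell/T .$$

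By (A2), $|\langle v,X-\bar X\rangle|\lesssim\|X-\bar X\|_*\lesssim(\ell/T)^{1/4}$. With $\ell=T^{1/3}$, this part contributes $O(T^{-1/6})$.

### 3. Propagation of the fast atom

In the bulk, the residual operator acts on $e^{iS}\Phi$ as $e^{iS}$ times

$$\Big[S_t-\kappa p+H-cn-\kappa P-i\partial_t-i(2p-u)\partial_y-iS_{yy}-\partial_y^2-iP\partial_y-\frac{i\alpha}{2t}\Big]\Phi ,$$

where $H$ and $P$ now act on the $z_k$. Equations (C2) and (C3) cancel the leading terms, except for $-iw\chi'J_y\Xi/\tau$. We defer that term to part 4.

Every other term carries an extra factor $1/T$. It comes from $\partial_ys$, $\dot w/w$, $\kappa-\tilde\kappa$, $\alpha/t$ or a derivative of $J_y$. Relative to $w/T$, the largest terms are bounded by

$$[\Xi']_1+\tau[\Xi]_2+\tau^2[\Xi]_1\lesssim\tau^3 .$$

When the fast atom meets another atom at $z=y$, the contact residual is $c\phi-(\partial_j-\partial_k)\phi$ at $x_j=x_k+0$. Apart from common phases, it is the operator

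$$c\,(e^{-i\beta}+e^{i\beta\zeta})-(e^{-i\beta}-e^{i\beta\zeta})(\partial_y-\partial_z)-i\beta\zeta'e^{i\beta\zeta}$$

applied to $w\chi e^{iS}\Xi$. Its leading part is $c\,[1-\zeta(y)]$, supported in $|y|\le1/\tau$, where $\Xi=e^{icns}\Xi_0$. This is slow of size $T^{-1}\tau^{-1/2}$ and contributes $O(\tau^{-1/2})$.

The rest is $O(w/T)$ times a combination of $\tau\Xi$, $\partial_z\Xi$ and $\Xi'/T$. With the weight $1+N_I$ required by (A2), these have norm $O(\tau^3)$ on a cell. The variation of $s$ across a cell is $O(1/T)$ and is controlled by (C4).

The remaining bulk and contact terms from the cell $[-m-1,-m]$ therefore obey

$$|\langle r_m,X\rangle|\lesssim T^{-2}\tau^3\|X\|_* .$$

By (C2), $S_t=-Fm+O(\tau^2)$ in this cell. Other time derivatives act on scalar coefficients, produce $s_t\partial_s$ with $|s_t|\lesssim\tau/T$, or act on $J_y$. The last produces $O(\tau/T)$ times an average of the factors $1+N_I$. By (C4), none of these increases the bound.

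Thus (B2) applies with $Q=R$, $\Omega=\tau^2$ and $\mu=\sqrt R$. The contribution is

$$O(T^{-1}\tau^4R^{3/4})=O(T^{-3/88}).$$

### 4. The cutoff

The term containing $\chi'/\tau$ lives where $|y|\ge FR$, and hence at high positive frequency. Apply (C7) with $b_0=1/R$. Its remainder contributes $O(T^{-1/2}\tau^2)$.

The main term has the form $\iint\langle e^{iFyt}g(y,t),\partial_ya(y)\tilde\psi(t)\rangle\,dy\,dt$, with

$$\|g\|_{L^2(dy\,dt)}+\tau^{-2}\|\partial_tg\|_{L^2(dy\,dt)}\lesssim T^{-1}\tau^{-1/2}.$$

Use Plancherel's theorem in $t$, then Cauchy-Schwarz, (A1) and (B3). Frequencies $E\ge F^2R/2$ contribute $O(T^{\nu-3/2}\tau^{-1/2})$.

At lower frequencies, $|E+Fy|\gtrsim R$, so the transform of $e^{iFyt}g$ gains a factor $\tau^2/R$. These frequencies contribute $O(\sqrt{\tau/T})$.

### Conclusion

Every error, including that of the initial projection, is at most of order

$$T^{\nu-3/2}\tau^{-1/2}=T^{1/1000-1/44}\le T^{-1/50}.$$

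The left side of (C8) is therefore $O(T^{-\delta})$. For bounded $T$ this is trivial. Multiplying by $T^{\alpha/2}$ and summing over $T=t',2t',4t',\dots$ proves Eq. (2). ∎

## Appendix D: The prefactor does not vanish

The upper bound in Eq. (7) follows from Eq. (2).

On the ring, we give each allowed $u_0$ the $W$-weight of its interval of length $2\pi/L$. For bounded $t_0$, evolving $\Psi_0$ for a short time $\epsilon$ changes it by $O(\sqrt\epsilon)$, since $\dot A$ is bounded there. Hence $C_L=\int W|\mathcal A_L|^2du_0+o(1)$.

By Eq. (2), there is a fixed interval $I_*$ of large release times on which

$$\left|t_0^{-\alpha/2}e^{-icnt_0}\mathcal A_L(t_0)-1\right|\le\tfrac12 \tag{D1}$$

for all large $L$. Take an upper half-disc whose diameter contains $I_*$ and all release times of the packet in its interior. Choose a real $t_2$ at least one unit to its right.

For $z$ in the half-disc, evolve $\Psi_0$ along the segment $t(\sigma)=z+\sigma(t_2-z)$:

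$$\partial_\sigma\psi=-i(t_2-z)\,[H-Ft(\sigma)P]\,\psi,\qquad0\le\sigma\le1 .$$

Since $H\ge P^2/2$,

$$\partial_\sigma\|\psi\|^2\le-2\,{\rm Im}\,z\,\langle\psi,(H-C|P|)\psi\rangle\le C'\|\psi\|^2 .$$

Differentiating the equation once gives a uniform bound on the evolution in $\|\cdot\|_2$. Interpolation gives one in $\|\cdot\|_1$.

The final state is holomorphic in $z$ and continuous up to the diameter. Indeed, truncations in the eigenbasis of $H$ are entire, obey the same bounds, and converge uniformly at fixed $L$. Applying the theorem from time $t_2$ now shows that $\mathcal A_L(z)$ is holomorphic and bounded uniformly in $L$.

Suppose that $C_L\to0$ along a sequence. Then $\mathcal A_L\to0$ in measure on a boundary set of positive length. Subharmonicity of $\ln|\mathcal A_L|$ forces $\mathcal A_L\to0$ throughout the interior.

Deforming the contour into the interior then gives $\int_{I_*}t_0^{-\alpha/2}e^{-icnt_0}\mathcal A_L\,dt_0\to0$. This contradicts (D1) and proves Eq. (7). ∎
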